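\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Growth in free groups by a sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rivin showed that the cyclically reduced words of a free group, sorted by homology class, are counted by a Chebyshev polynomial, and deduced a Gaussian limit law. We obtain his formula by a single inclusion--exclusion, in which only the first cancellation of each run is marked. The limit law, with its variance corrected, then follows from one identity between the roots of a quadratic. We also treat homology modulo an odd prime and closed walks on regular graphs.
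\end{abstract}

\maketitle

\section*{Introduction}

How many cyclically reduced words of length $n$ in the free group $F_r$ lie in a given homology class? The main result of Rivin's paper \cite{R} answers this exactly, by a Chebyshev generating function (his Theorem 2.3), and asymptotically, by a central limit theorem (his Theorem 5.1). The purpose of this note is to give a simpler proof.

Three routes to the generating function are known to us. Rivin finds the eigenvalues of a $2r\times 2r$ transfer matrix. Petridis and Risager \cite{PR} take the logarithmic derivative of Ihara's determinant formula for a graph with one vertex. The combinatorial route, developed for regular graphs (see \cite{Se,Ra}), solves a recurrence for reduced words, inverts a second relation to remove their tails, and then passes from Chebyshev polynomials of the second kind to those of the first.

We need neither matrices nor the count of reduced words. Our argument rests on the fact that a cyclic sequence of zeros and ones is constant unless $01$ occurs in it. The closest earlier argument is that of Dumitriu, Johnson, Pal and Paquette \cite[Appendix]{DJPP}, who find the total number of cyclically reduced words by sieving out \emph{all} cancellations. Cancelling pairs can overlap, however. We sieve only on those which begin a run. These are disjoint, and the terms of the sieve become the terms of the Chebyshev polynomial. We have not found this device in the literature.

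The note is arranged as follows. Section \ref{sieve} sets up the sieve, and Section \ref{count} uses it to prove the formula (Theorem \ref{gf}). In Section \ref{limit} we derive the limit law. As in \cite{R} we use characteristic functions, but a factorization replaces the expansion of nested square roots. The statement in \cite{R} needs two corrections, which are explained in Remark \ref{errata}. The last two sections are complements: Section \ref{modp} deals with homology mod $p$, and Section \ref{graphs} proves Rivin's theorem on regular graphs without perturbation theory. No result of \cite{R} is assumed.

\section{A sieve and the Chebyshev polynomials}\label{sieve}

Fix $n\ge1$, and read indices modulo $n$. A \emph{pattern} is a sequence $\epsilon\in\{0,1\}^{\Z/n\Z}$. It \emph{rises at} $i$ if $\epsilon_i=0$ and $\epsilon_{i+1}=1$. Call $S\subset\Z/n\Z$ \emph{sparse} if $S\cap(S+1)=\emptyset$. We picture such a set as a family of disjoint dominoes $\{i,i+1\}$, $i\in S$, which leave $n-2|S|$ positions uncovered.

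\begin{lemma}\label{rise}
Let each member of a finite set have a weight and a pattern. The total weight of the members with constant pattern is
\[
\sum_{S\text{ sparse}}(-1)^{|S|}\,W(S),
\]
where $W(S)$ is the total weight of the members whose pattern rises at every $i\in S$.
\end{lemma}

\begin{proof}
The set $E$ of rises of a pattern is sparse, and is empty exactly when the pattern is constant. The sum $\sum_{S\subset E}(-1)^{|S|}$ is $1$ if $E$ is empty and $0$ otherwise.
\end{proof}

Put
\[
D_n(s,q)=\sum_{S\text{ sparse}}(-q)^{|S|}s^{n-2|S|}.
\]
Apply the lemma to the patterns themselves, with a factor $\alpha$ for each $0$ and a factor $\beta$ for each $1$. A domino contributes $\alpha\beta$ and an uncovered position contributes $\alpha+\beta$, so
\begin{equation}\label{waring}
D_n(\alpha+\beta,\alpha\beta)=\alpha^n+\beta^n .
\end{equation}
This is the classical Girard--Waring formula; for earlier combinatorial proofs see \cite{BEJS,Bo}. The Chebyshev polynomial $T_n$ is defined by $T_n(\cos t)=\cos nt$, so the choice $\alpha,\beta=\sqrt q\,e^{\pm it}$ gives the polynomial identity
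\begin{equation}\label{cheb}
D_n(s,q)=2q^{n/2}\,T_n\Bigl(\frac{s}{2\sqrt q}\Bigr)\qquad(q>0).
\end{equation}

\section{Counting words by homology class}\label{count}

Let $w=w_1\cdots w_n$ be any word in the $2r$ letters $a_1^{\pm1},\dots,a_r^{\pm1}$, and let $[w]\in\Z^r$ be its vector of exponent sums. Its weight is the monomial $x^{[w]}$ in $x_1,\dots,x_r$. The word is \emph{cyclically reduced} if $w_i\ne w_{i-1}^{-1}$ for all $i\in\Z/n\Z$. Let $H_n(x)$ be the total weight of the cyclically reduced words of length $n$. Following \cite{R}, write
\[
R_n(c;x_1,\dots,x_k)=T_n\Bigl(\frac c{2k}\sum_{j=1}^k(x_j+x_j^{-1})\Bigr).
\]

\begin{theorem}[{\cite[Theorem 2.3]{R}}]\label{gf}
For $n,r\ge1$,
\[
H_n(x)=2(2r-1)^{n/2}R_n\Bigl(\frac r{\sqrt{2r-1}};x_1,\dots,x_r\Bigr)+(r-1)\bigl[1+(-1)^n\bigr].
\]
\end{theorem}

\begin{proof}
Let $q=2r-1$, and let $s=\sum_j(x_j+x_j^{-1})$ be the total weight of the letters. Apply Lemma \ref{rise} to all words of length $n$, with $\epsilon_i=1$ exactly when $w_i=w_{i-1}^{-1}$. A rise at $i$ means that
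\[
w_iw_{i+1}=bb^{-1}\quad\text{for one of the $q$ letters }b\ne w_{i-1}^{-1}.
\]
Given a sparse set $S$, start at an uncovered position and write the word once around the circle. An uncovered position takes any letter, and contributes $s$. A domino has $q$ fillings of weight $1$, whatever letter precedes it. Hence
\[
W(S)=q^{|S|}s^{n-2|S|}.
\]
If $n$ is odd, there is always an uncovered position, and the words with constant pattern are the cyclically reduced ones. So $H_n=D_n(s,q)$.

If $n=2m$, two things change. First, the $2r$ words $(bb^{-1})^m$, of weight $1$, also have constant pattern. Second, two sets $S$ leave nothing uncovered. For each of them, $W(S)$ is the number $N_m$ of sequences of letters $b_1,\dots,b_m$ with $b_j\ne b_{j-1}$ cyclically. Dropping the condition $b_1\ne b_m$ gives $N_m+N_{m-1}=(q+1)q^{m-1}$ for $m\ge2$. As $N_1=0$, we get $N_m=q^m+(-1)^mq$. Each of the two sets thus contributes an extra $q$ to the sieve, and
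\[
H_n+2r=D_n(s,q)+2q .
\]
Since $2q-2r=2(r-1)$, the theorem follows from \eqref{cheb}.
\end{proof}

\begin{remark}
At $x=(1,\dots,1)$ we have $s=q+1$, so \eqref{waring} gives the total count $q^n+1+(r-1)[1+(-1)^n]$. The number $N_m$ is the chromatic polynomial of a cycle, evaluated at $2r$. A link between that polynomial and the total count was noted by Koganov; see the introduction to the published version of \cite{R}.
\end{remark}

\section{The limiting distribution}\label{limit}

For $c>1$ and $h\in\Z^k$, let $p_n(h)$ be the coefficient of $x^h$ in $R_n(c;x)/T_n(c)$. These numbers sum to $1$. Let $g$ be the density of the normal law on $\R^k$ with mean $0$ and covariance $\sigma^2I$, where
\[
\sigma^2=\frac{c}{k\sqrt{c^2-1}}.
\]

\begin{theorem}[{\cite[Theorem 5.1]{R}, corrected}]\label{clt}\leavevmode
\begin{enumerate}
\item[(a)] Let $r\ge2$, and let $w$ be uniformly distributed among the cyclically reduced words of length $n$ in $F_r$. As $n\to\infty$, the law of $[w]/\sqrt n$ tends to the normal law with mean $0$ and covariance $I/(r-1)$.
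\item[(b)] For all $c>1$, $k\ge1$ and bounded continuous $F:\R^k\to\R$,
\[
\sum_h p_n(h)F(h/\sqrt n)\longrightarrow\int Fg .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Write $c=(q+1)/(2\sqrt q)$ with $q>1$, so that $\sigma^2=(q+1)/(k(q-1))$. Let $\alpha,\beta$, with $|\alpha|\ge|\beta|$, be the roots of $X^2-sX+q$, where
\[
s=s(\theta)=\frac{q+1}k\sum_{j=1}^k\cos\theta_j .
\]
At $\theta=0$ the roots are $q$ and $1$. By \eqref{waring} and \eqref{cheb},
\[
\phi_n(\theta):=\sum_hp_n(h)e^{ih\cdot\theta}=\frac{\alpha^n+\beta^n}{q^n+1}.
\]
Setting $X=q$ in the quadratic gives $(q-\alpha)(q-\beta)=q(q+1-s)$. Since $\beta\to1$ as $\theta\to0$,
\begin{equation}\label{key}
1-\frac\alpha q=\frac{q+1-s}{q-\beta}=\frac{\sigma^2}2\sum_j\theta_j^2+o(|\theta|^2).
\end{equation}
As $|\beta|\le\sqrt q$, it follows that for each $\theta\in\R^k$
\begin{equation}\label{char}
\phi_n(\theta/\sqrt n)\longrightarrow e^{-\sigma^2|\theta|^2/2}.
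\end{equation}

Now take $k=r$ and $q=2r-1$, so that $\sigma^2=1/(r-1)$. By Theorem \ref{gf}, the characteristic function of $[w]$ is $\phi_n+O(q^{-n})$. L\'evy's continuity theorem (pointwise convergence of characteristic functions to that of a probability law implies weak convergence) gives (a). It also gives (b) when the $p_n$ are non-negative, which is the setting of \cite{R}. Section \ref{signs} removes this assumption.
\end{proof}

\begin{remark}\label{errata}
The variance printed in \cite{R} is $\frac ck\bigl[1+\sqrt{(c+1)/(c-1)}\bigr]$, which \eqref{char} shows to be incorrect. Our value $1/(r-1)$ agrees with \cite{PR}. Also, the assertion in \cite[Theorem 4.2]{R} that $p_n\ge0$ for all $c>1$ fails when $k\ge2$: the constant term of $R_2$ is $c^2/k-1$. This is why (b) is stated for signed measures.
\end{remark}

\subsection{Coefficients of either sign}\label{signs}

This subsection is not needed for (a). It is the usual Fourier proof of a local limit theorem; for free groups such a theorem appears in Sharp \cite{Sh}. First observe that
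\begin{equation}\label{gap}
-(q+1)<s<q+1\quad\Longrightarrow\quad|\alpha|<q .
\end{equation}
Indeed, either the roots are conjugate and $|\alpha|=\sqrt q$, or they are real and $|\alpha|+q/|\alpha|=|s|<q+1$.

Let $K=[-\pi/2,\pi/2]\times[-\pi,\pi]^{k-1}$. We claim that for some $\delta>0$
\[
|\alpha(\theta+i\tau)|\le q\exp(-\delta|\theta|^2+\sigma^2|\tau|^2)
\]
for all $\theta\in K$ and all sufficiently small $\tau\in\R^k$. Near $\theta=0$ this follows from \eqref{key}, which holds for complex arguments too. On the rest of $K$ it follows from \eqref{gap}, the continuity of $|\alpha|$ and compactness. Hence, for large $n$,
\begin{equation}\label{dom}
\Bigl|\phi_n\Bigl(\frac{\theta+i\tau}{\sqrt n}\Bigr)\Bigr|\le2e^{\sigma^2-\delta|\theta|^2}
\qquad(\theta\in\sqrt nK,\ |\tau|\le1).
\end{equation}

Since $T_n$ has the parity of $n$, we have $p_n(h)=0$ unless $\sum h_j\equiv n\pmod2$. For such $h$, the function $\phi_n(z)e^{-ih\cdot z}$ is invariant under translation by $(\pi,\dots,\pi)$. With $y=h/\sqrt n$, Fourier inversion therefore gives
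\[
n^{k/2}p_n(h)=\frac{2e^{y\cdot\tau}}{(2\pi)^k}\int_{\sqrt nK}\phi_n\Bigl(\frac{\theta+i\tau}{\sqrt n}\Bigr)e^{-iy\cdot\theta}\,d\theta
\qquad(\tau\in\R^k).
\]
Take $\tau=0$. By \eqref{char}, \eqref{dom} and dominated convergence, $n^{k/2}p_n(h)=2g(y)+o(1)$, uniformly in these $h$. They make up half of the lattice, so Riemann sums give (b) for compactly supported $F$. Next take $\tau=-y/|y|$. Then \eqref{dom} gives $|p_n(h)|\le Cn^{-k/2}e^{-|y|}$. The sum of $|p_n(h)|$ over $|y|>L$ thus tends to $0$ as $L\to\infty$, uniformly for large $n$, and (b) follows. \qed

\section{Homology mod $p$}\label{modp}

\begin{corollary}
Let $r\ge2$ and let $p$ be an odd prime. The classes $[w]\bmod p$ of the cyclically reduced words of length $n$ become equidistributed in $(\Z/p\Z)^r$ as $n\to\infty$.
\end{corollary}

\begin{proof}
Take $k=r$ and $q=2r-1$ above. A non-trivial character of $(\Z/p\Z)^r$ is given by a $\theta$ for which no $\cos\theta_j$ equals $-1$ and some $\cos\theta_j$ is less than $1$. By \eqref{gap}, its mean value $\phi_n(\theta)+O(q^{-n})$ tends to $0$.
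\end{proof}

The prime $2$, allowed in \cite{R}, must be excluded, because the coordinates of $[w]$ sum to $n$ modulo $2$.

\section{Closed walks on regular graphs}\label{graphs}

Let $A$ be the adjacency matrix of a graph on $k$ vertices, directed or not, with all row and column sums equal to $d$. Assume that some power of $A$ is positive. This holds for connected non-bipartite undirected graphs, and in the directed case it is the hypothesis that the proof in \cite{R} uses. With $P=A/d$ and $J$ the matrix of ones, the convergence theorem for finite Markov chains says that $P^m\to J/k$. In particular, $I-P$ is invertible on the vectors with sum $0$.

Let $f$ be a real function on the vertices. After subtracting its mean, we may assume that $\sum f(v)=0$.

\begin{theorem}[{\cite[Theorem 7.1]{R}}]
For a uniformly chosen closed walk $v_1,\dots,v_n,v_{n+1}=v_1$, the law of $n^{-1/2}\sum_{j=1}^nf(v_j)$ tends to the normal law (possibly degenerate) with mean $0$ and variance
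\[
\sigma_f^2=\frac1k\Bigl(2\langle f,(I-P)^{-1}f\rangle-\|f\|^2\Bigr).
\]
\end{theorem}

The tools below are standard for Markov chains. The first substitution is that of Gordin and Lif\v sic \cite{GL}, and the second Poisson equation is used, for instance, in \cite{Sr}.

\begin{proof}
Solve $u-Pu=f$, and put $\xi(v,v')=u(v')-Pu(v)$. Along a closed walk, $\sum f(v_j)=\sum\xi(v_j,v_{j+1})$. So the characteristic function at $\theta$ is $\tr M^n/\tr P^n$, where
\[
M_{vv'}=P_{vv'}e^{it\xi(v,v')},\qquad t=\theta/\sqrt n .
\]
Since $\sum_{v'}P_{vv'}\xi(v,v')=0$, we have $M\one=\one-\frac12t^2b+O(|t|^3)$, where $b=P(u^2)-(Pu)^2\ge0$. The mean of $b$ is $(\|u\|^2-\|u-f\|^2)/k=\sigma_f^2$, so we can solve $y-Py=b-\sigma_f^2\one$. For $z=\one-\frac12t^2y$ and $\lambda=1-\frac12\sigma_f^2t^2$, this gives
\[
Mz=\lambda z+O(|t|^3).
\]
As $M$ does not increase the supremum norm, iteration yields $M^j\one=\lambda^j\one+O(n^{-1/2})$, uniformly for $j\le n$. With $m=\lfloor n^{1/4}\rfloor$, we also have $M^m=P^m+O(m|t|)=J/k+o(1)$. Therefore
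\[
\tr M^n=\tfrac1k\langle\one,M^{n-m}\one\rangle+o(1)=\lambda^{n-m}+o(1)\longrightarrow e^{-\sigma_f^2\theta^2/2},
\]
while $\tr P^n\to1$. The continuity theorem finishes the proof.
\end{proof}

\end{document}
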